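\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A logarithmic structure theorem without the Ramanujan bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a multiplicative function, and define $\Lambda_f$ by $f\log=f*\Lambda_f$. Koukoulopoulos proved that if $|\Lambda_f|\le D\Lambda$ and the partial sums of $f$ save $A>D+1$ powers of $\log x$ beyond a point $Q$, then $[Q,\infty)$ splits into at most $D+1$ intervals, on each of which $\Re f(p)$ averages logarithmically to one of the integers $-D,\dots,0$. We replace the pointwise bound on $\Lambda_f$ by an average bound on its distance to the half-line $[0,\infty)$. In particular, no upper bound is needed when $f$ is real. We also control $\Im f(p)$, give the transition points in closed form, and replace the condition $A>D+1$ by a sharp Dini condition at $A=D+1$. For every $A>1$, assuming that $|\Lambda_f|$ is bounded on average, we determine exactly which functions arise as the logarithmic prime sums of $f$, up to a bounded error. Finally, we show that a lower bound on $\Re\Lambda_f$ alone does not suffice when $f$ is complex.
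\end{abstract}

\maketitle

\section{Introduction}

\subsection{A heuristic argument}\label{sec:heuristic}
Given a multiplicative function $f:\N\to\C$, write
\[
S(x)=\sum_{n\le x}f(n)\qquad\text{and}\qquad L(s,f)=\sum_{n\ge1}\frac{f(n)}{n^s}.
\]
If $S(x)\ll x/(\log x)^A$, then $L(s,f)$ can be differentiated about $A-1$ times at $s=1$. The Euler product and Taylor's formula therefore suggest that
\[
\exp\bigg\{\sum_{p\le x}\frac{f(p)}p\bigg\}\approx L\Big(1+\frac1{\log x},f\Big)
\approx\sum_{j<A-1}\frac{L^{(j)}(1,f)}{j!(\log x)^j}+O\Big(\frac1{(\log x)^{A-1}}\Big).
\]
Outside a few windows of the form $[y,y^{O(1)}]$, one term on the right is much larger than the others. Where the $j$-th term dominates, $f(p)$ should average to $-j$. Where the remainder dominates, there is no reason for the average to be an integer. The size of the individual values $f(p)$ plays no part in this picture.

The difficulty is to make it uniform in $f$. Cancellation in $S(x)$ may begin only at a large point $Q$, and the terms $n\le Q$ must then be controlled by other means. Koukoulopoulos \cite{dk-log} did this under a bound of Ramanujan type. Define $\Lambda_f$ by $f\log=f*\Lambda_f$, and suppose that
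\begin{equation}\label{eq:ramanujan}
|\Lambda_f|\le D\Lambda
\end{equation}
and
\begin{equation}\label{eq:old-small}
|S(x)|\le x\,\frac{(\log Q)^{A-D-1}}{(\log x)^A}\qquad(x\ge Q),
\end{equation}
where $D\in\N$, $A>D+1$ and $Q\ge3$. Let $m$ be the order of vanishing of $L(s,f)$ at $s=1$. Then \cite[Theorem 1.1]{dk-log} provides points $Q=Q_{D+1}\le\cdots\le Q_{m+1}<Q_m=\infty$ such that
\begin{equation}\label{eq:old}
\sum_{p\in I}\frac{\Re f(p)+j}{p}=O_{A,D}(1)\qquad\text{for all compact intervals }I\subseteq[Q_{j+1},Q_j).
\end{equation}
Under a stronger form of \eqref{eq:old-small}, he related the $Q_j$ to the zeroes of $L(s,f)$, and he asked how far \eqref{eq:ramanujan} can be relaxed in that result. Here we remove the pointwise bound from both results, and we describe what happens for every $A>1$.

\subsection{The class of functions $\CG_K(q)$}
Decompose
\[
\Lambda_f=\Lambda_f^++\Lambda_f^\flat,\qquad\text{where}\quad\Lambda_f^+=\max\{\Re\Lambda_f,0\}.
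\]
Thus $|\Lambda_f^\flat(n)|$ is the distance from $\Lambda_f(n)$ to $[0,\infty)$. For $K,q\ge1$, let $\CG_K(q)$ be the class of multiplicative functions $f$ whose Dirichlet series converges for $\Re s>1$ and which satisfy
\begin{equation}\label{eq:average}
\sum_{n\le x}\frac{|\Lambda_f^\flat(n)|}{n}\le K\log x\qquad(x\ge q).
\end{equation}
No bound is imposed on $\Lambda_f^+$.

Condition \eqref{eq:average} holds with $q=1$ and $K=O(D)$ if \eqref{eq:ramanujan} holds, and also if $f$ is real and $\Lambda_f\ge-D\Lambda$. It holds unconditionally for standard and Rankin--Selberg $L$-functions of cuspidal automorphic representations over $\mathbb{Q}$, with $q$ equal to three times the analytic conductor and $K$ depending only on the degree. This follows on taking $\eta=1/\log x$ in the estimate (1.9) of Soundararajan and Thorner \cite{ST}.

For $Q\ge\max\{q,3\}$, the sums that we study are
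\[
\Phi(x)=\sum_{Q<n\le x}\frac{\Lambda_f(n)}{n\log n}\qquad(x\ge Q).
\]
We measure $S(x)$ against the quantity
\[
\CN=\Big|L\Big(1+\frac1{\log Q},f\Big)\Big|\cdot\nu,\qquad\text{where}\quad
\nu=\exp\bigg\{-\sum_{2\le n\le q}\frac{|\Im\Lambda_f(n)|}{n\log n}\bigg\}.
\]
Note that $\nu=1$ if $q=1$ or if $f$ is real. The number $\CN$ takes the place of the factor $(\log Q)^{-D}$ in \eqref{eq:old-small}. Under \eqref{eq:ramanujan} and with $q=1$, we have $\CN\ge\zeta(1+1/\log Q)^{-D}\gg_D(\log Q)^{-D}$, while $\CN$ can be as large as $(\log Q)^D$.

\subsection{New results}
Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $D\in\N$ and $K\ge1$. Let $f\in\CG_K(q)$ and $Q\ge\max\{q,3\}$. Assume that
\begin{equation}\label{eq:lower}
\Re\Phi(x)\ge-D\log\frac{\log x}{\log Q}-K\qquad(x\ge Q)
\end{equation}
and
\begin{equation}\label{eq:dini}
\int_Q^\infty|S(x)|\Big(\frac{\log x}{\log Q}\Big)^D\frac{\dee x}{x^2}\le K\CN.
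\end{equation}
Then the limits $L^{(j)}(1,f)=\lim_{\sigma\to1^+}L^{(j)}(\sigma,f)$ exist for $0\le j\le D$ and are not all zero. Let $m$ be the least $j$ with $L^{(j)}(1,f)\ne0$, and put
\[
\lambda_j=\frac{|L^{(j)}(1,f)|}{j!}\quad(0\le j<D),\qquad
\lambda_D=\Big|L\Big(1+\frac1{\log Q},f\Big)\Big|(\log Q)^D.
\]
Define $Q=Q_{D+1}\le Q_D\le\cdots\le Q_{m+1}<Q_m=\infty$ by letting $[Q_{j+1},Q_j)$ be the set of $x\ge Q$ for which $j$ is the least index that maximizes $\lambda_j/(\log x)^j$. Then
\begin{equation}\label{eq:main}
\sum_{n\in I}\frac{\Lambda_f(n)+j\Lambda(n)}{n\log n}=O_{D,K}(1)
\end{equation}
for $m\le j\le D$ and all compact intervals $I\subseteq[Q_{j+1},Q_j)$. Moreover,
\begin{equation}\label{eq:mertens}
\sum_{n\le x}\frac{|\Lambda_f(n)|}{n}\ll_{D,K}\log x\qquad(x\ge Q).
\end{equation}
\end{theorem}

\begin{rems*}
(i) If \eqref{eq:ramanujan} and \eqref{eq:old-small} hold with $A>D+1$, then the hypotheses hold with $q=1$ and $K=O_{A,D}(1)$. Higher prime powers contribute $O(1)$ to \eqref{eq:main} in that case, as they do whenever $\Lambda_f(n)\ll n^\theta$ for a fixed $\theta<1/2$. We obtain \eqref{eq:old} with $f(p)$ in place of $\Re f(p)$, and with explicit $Q_j$.

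(ii) In the same way, \eqref{eq:main} holds with error $O_{A,D}(1)$ for every real $f$ that satisfies \eqref{eq:old-small} and the one-sided bound $\Lambda_f\ge-D\Lambda$.

(iii) Condition \eqref{eq:lower} is necessary, since \eqref{eq:main} implies it up to the value of $K$. When $D\ge K$, it follows from \eqref{eq:average} by partial summation.
\end{rems*}

When $A\le D+1$, the remainder in Section \ref{sec:heuristic} can dominate over a long initial range. The next theorem lists all the possibilities. For $A>1$ and $K\ge1$, we call a function $\phi:[0,\infty)\to\C$ an \emph{$(A,K)$-profile} if it is $K$-Lipschitz, $\phi(0)=0$, and there is some $v_*\in[0,\infty]$ with these two properties:
\begin{enumerate}[label=(P\arabic*)]
\item on $(v_*,\infty)$, the derivative $\phi'$ is a non-decreasing step function with values in $\Z\cap[1-A,0]$;
\item on $[0,v_*)$, the function $W(v)=e^{\phi(v)+(A-1)v}$ is bounded by $K$ if $A\notin\Z$, and is $K$-Lipschitz if $A\in\Z$.
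\end{enumerate}

\begin{theorem}\label{thm:all A}
Fix $A>1$ and $K\ge1$, and let $Q\ge3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $f\in\CG_K(q)$ with $q\le Q$. Assume that \eqref{eq:average} holds with $\Lambda_f$ in place of $\Lambda_f^\flat$, and that
\begin{equation}\label{eq:A-small}
|S(x)|\le K\CN x\,\frac{(\log Q)^{A-1}}{(\log x)^A}\qquad(x\ge Q).
\end{equation}
Then there is an $(A,K')$-profile $\phi$, with $K'=O_{A,K}(1)$, such that
\begin{equation}\label{eq:profile}
\Phi(x)=\phi\Big(\log\frac{\log x}{\log Q}\Big)+O_{A,K}(1)\qquad(x\ge Q).
\end{equation}
\item Conversely, for every $(A,K)$-profile $\phi$ there is a multiplicative function $f$ with $|\Lambda_f|\le\max\{A,K\}\Lambda$ that satisfies \eqref{eq:profile}, and that satisfies \eqref{eq:A-small} with $q=1$ and with $O_{A,K}(1)$ in place of $K$.
\end{enumerate}
\end{theorem}

This explains the threshold in \cite{dk-log}. If \eqref{eq:lower} holds and $A>D+1$, then (P2) forces $v_*=O(1)$, so only the integer slopes of (P1) are visible.

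The transition points can also be expressed in terms of zeroes without assuming \eqref{eq:ramanujan}. The following result contains \cite[Theorem 1.2]{dk-log} and answers the question mentioned above.

\begin{theorem}\label{thm:zeroes}
Fix $D\in\N$ and $K\ge1$. Let $f\in\CG_K(q)$ and $Q\ge\max\{q,3\}$. Assume \eqref{eq:lower}, and that $|S(x)|\le K\CN x^{1-1/\log Q}/\log Q$ for $x\ge Q$. There is a constant $c_0=c_0(D,K)>0$ such that $L(s,f)$ has $d\le D$ zeroes $\rho_1,\dots,\rho_d$ in the disc $|s-1|\le c_0/\log Q$, counted with multiplicity, and
\[
\Phi(x)=-\sum_{i=1}^d\log\frac{\min\{\log x,\,1/|\rho_i-1|\}}{\log Q}+O_{D,K}(1)\qquad(x\ge Q).
\]
\end{theorem}

Lastly, we show that two natural strengthenings of Theorem \ref{thm:main} are false. The Dini condition \eqref{eq:dini} cannot be relaxed, and Remark (ii) does not extend to complex $f$ with $\Re\Lambda_f\ge-D\Lambda$, even if one only asks about real parts.

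\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $D\in\N$. Let $\omega:[0,\infty)\to(0,1]$ be non-increasing, with $\omega(0)=1$, with $\omega(v)e^{v/2}$ non-decreasing, and with $\int_0^\infty\omega(v)\dee v=\infty$. There is a real multiplicative function $f$ satisfying \eqref{eq:ramanujan} and
\[
S(x)\ll_D\frac{x\,\omega(\log\log x)}{(\log x)^{D+1}}\qquad(x\ge3),
\]
such that $\sum_{p\le x}(f(p)+j)/p$ is unbounded for every $j\in\Z$.
\item Let $A>2$ and $U\ge1$. There exist $Q\ge3$ and a multiplicative function $f$ that satisfies $\Re\Lambda_f\ge-\Lambda$ and \eqref{eq:old-small} with $D=1$, and for which
\[
\sum_{Q<p\le x}\frac{\Re f(p)+3/4}{p}=O(1)\qquad(Q\le x\le Q^U)
\]
with an absolute implied constant.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}
The closest earlier work is \cite{dk-log}. There the small primes are removed by a sieve and the $Q_j$ are built by induction. The sieve uses the pointwise bound, and it accounts for the factor $(\log Q)^{-D}$. Our substitute for it is Lemma \ref{lem:reflection}, which controls the terms $n\le Q$ by a reflection in the line $\Re s=1+1/\log Q$. That argument is modelled on the Hermite--Biehler inequality for entire functions without zeroes in a half-plane \cite[Chapter VII]{Levin}. The example given in \cite{dk-log} to show that $A=D+1$ is not admissible corresponds to $\omega=1$ in Theorem \ref{thm:sharp}(a).

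For completely multiplicative $f$ with $|f|\le1$, an earlier theorem of Koukoulopoulos \cite[Theorem 2.1]{dk-gafa} already controls imaginary parts and gives a formula for the single transition point. It also bounds $\sum|1+f(p)|/p$ over the first range. We do not obtain such a bound in absolute value.

Koukoulopoulos and Soundararajan \cite[Lemma 4.1]{KS} used Taylor's formula at $s=1$ to prove \eqref{eq:old} for $j=m$, with a constant depending on $f$. Our proof is a uniform version of their argument. That paper and the work of Sachpazis \cite{Sachpazis} also describe $\sum_{p\le x}f(p)\log p$ as $x\to\infty$, assuming \eqref{eq:ramanujan}.

Lemma \ref{lem:Theta}(c) is a form of a standard comparison, attributed in \cite{dk-log} to Granville and Soundararajan. The use of positivity in place of an upper bound is familiar from Mertens-type theorems for a fixed system of Beurling primes; see, for example, \cite{Pollack}. Section \ref{sec:zeroes} uses the Borel--Carath\'eodory theorem, as does \cite{dk-log}, and Section \ref{sec:examples} rests on the Landau--Selberg--Delange method.

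\section{Analytic estimates}\label{sec:analytic}

In this section $f\in\CG_K(q)$ and $Q\ge\max\{q,3\}$, and implied constants may depend on $K$. Here and later we write
\[
s=1+\frac z{\log Q},\qquad u_n=\frac{\log n}{\log Q},\qquad \log^+y=\max\{\log y,0\}.
\]
The sum in \eqref{eq:average} is at most $K\log(Qx)$ for all $x\ge1$. By partial summation,
\begin{equation}\label{eq:flat}
\sum_{n\ge1}\frac{|\Lambda_f^\flat(n)|}{n^{1+\eps}}\le K\Big(\log Q+\frac1\eps\Big)\qquad(\eps>0).
\end{equation}
Let $f^+$ and $f^\flat$ be the multiplicative functions with $\Lambda_{f^+}=\Lambda_f^+$ and $\Lambda_{f^\flat}=\Lambda_f^\flat$. Then $f=f^+*f^\flat$ and $f^+\ge0$.

\begin{lemma}\label{lem:euler}
For $\Re s>1$, the series $\sum_n\Lambda_f(n)/n^s$ converges absolutely, and
\[
L(s,f)=\exp\bigg\{\sum_{n\ge2}\frac{\Lambda_f(n)}{n^s\log n}\bigg\}\ne0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:flat}, both $L(s,f^\flat)$ and its reciprocal are absolutely convergent Dirichlet series for $\Re s>1$. Hence the series $L(s,f^+)=L(s,f)/L(s,f^\flat)$ converges absolutely for $\Re s>2$, and it continues analytically to $\Re s>1$. Its coefficients are non-negative, so it converges for $\Re s>1$ by Landau's theorem \cite[Theorem 1.7]{MV}. Since $0\le\Lambda_f^+\le f^+\log$, the lemma follows.
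\end{proof}

For $\Re z>0$, we may now define
\[
F(z)=\frac{L(1+z/\log Q,f)}{L(1+1/\log Q,f)}=P(z)B(z),
\]
where $P$ and $B$ are the corresponding quotients for $f^+$ and $f^\flat$. We use the logarithms of $F$, $P$ and $B$ that vanish at $z=1$. As $f^+\ge0$, we have $|P(z)|\le1$ for $\Re z\ge1$.

\begin{lemma}\label{lem:B}
We have $|B'(z)/B(z)|\le K(1+1/\Re z)$ for $\Re z>0$. Moreover, there is an integer $C=O(1)$ such that $|B(1+it)|\ge\nu\,(2+|t|)^{-C}$ for all real $t$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:flat}. For the second, write
\[
\log|B(1+it)|=\sum_{n\ge2}\frac{\Re\Lambda_f^\flat(n)\,(\cos(tu_n)-1)+\Im\Lambda_f(n)\sin(tu_n)}{n\log n}\,e^{-u_n}.
\]
The cosine terms are non-negative, because $\Re\Lambda_f^\flat\le0$. The sine terms with $n\le q$ contribute at least $\log\nu$. For each $h\in\Z$, condition \eqref{eq:average} shows that the sum of $|\Lambda_f^\flat(n)|/(n\log n)$ over the $n>q$ with $2^{h-1}<u_n\le2^h$ is at most $2K$. The remaining sine terms are therefore bounded in total by
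\[
2K\sum_{h\in\Z}\min\{1,2^h|t|\}\,e^{-2^{h-1}}\ll\log(2+|t|).\qedhere
\]
\end{proof}

The passage from $F$ to $\Phi$ is governed by the quantity
\[
\Theta(z)=\frac1{\log x}\sum_{n\ge1}\frac{|\Lambda_f(n)|}{n^{1+1/\log x}},\qquad\text{where } 0<z\le1\text{ and } x=Q^{1/z}.
\]

\begin{lemma}\label{lem:Theta}
Let $0<z\le1$ and $x=Q^{1/z}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The function $\Theta(z)/z$ is non-increasing. We have $|zF'(z)/F(z)|\le\Theta(z)$ and
\[
\sum_{n\le x}\frac{|\Lambda_f(n)|}n\le e\,\Theta(z)\log x.
\]
\item We have $\Theta(z)\ll1+\log^+|F(z/2)/F(z)|$.
\item We have $\Phi(x)=\log F(z)+O(\Theta(z)+\Theta(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definitions.

(b) By \eqref{eq:flat}, the contribution of $\Lambda_f^\flat$ to $\Theta(z)$ is at most $2K$. Since $e^y-1\ge y$, we have
\[
\frac1{2\log x}\sum_{n\ge2}\frac{\Lambda_f^+(n)}{n^{1+1/\log x}}
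\le\sum_{n\ge2}\frac{\Lambda_f^+(n)\,(n^{1/(2\log x)}-1)}{n^{1+1/\log x}\log n}=\log\frac{P(z/2)}{P(z)}.
\]
By Lemma \ref{lem:B}, the right-hand side is $\log|F(z/2)/F(z)|+O(1)$.

(c) For $n\le x$ we have $0\le1-n^{-1/\log x}\le\log n/\log x$, and for $n>x$ we have $1/\log n\le1/\log x$. Therefore
\[
\sum_{n\ge2}\frac{\Lambda_f(n)}{n^{1+1/\log x}\log n}=\sum_{2\le n\le x}\frac{\Lambda_f(n)}{n\log n}+O(\Theta(z)).
\]
Now subtract the same relation with $x=Q$.
\end{proof}

In the variable $z$, the identity $L(s,f)=s\int_1^\infty S(x)x^{-s-1}\dee x$ reads
\begin{equation}\label{eq:E+R}
F(z)=\Big(1+\frac z{\log Q}\Big)\big(E(z)+R(z)\big)\qquad(\Re z>0),
\end{equation}
where
\[
E(z)=\int_0^1r(u)e^{-zu}\dee u,\qquad R(z)=\int_1^\infty r(u)e^{-zu}\dee u,\qquad
r(u)=\frac{S(Q^u)\log Q}{Q^uL(1+1/\log Q,f)}.
\]
Our hypotheses on $S(x)$ concern only $R$. The next lemma shows that they also control the entire function $E$.

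\begin{lemma}\label{lem:reflection}
Suppose that $\int_1^\infty|r(u)|\dee u\le K\nu$. Then $E^{(j)}(z)\ll_j1$ for $|z|\le1$ and all $j\ge0$. Moreover, $\Theta(1)\ll1$.
\end{lemma}

\begin{proof}
By \eqref{eq:E+R},
\begin{equation}\label{eq:E-right}
|E(z)|\le|F(z)|+|R(z)|\le|B(z)|+K\nu\qquad(\Re z\ge1).
\end{equation}
Let $C$ be as in Lemma \ref{lem:B}, and consider
\[
H(z)=\frac{e^zE(z)}{(3-z)^C\,\overline{B(2-\bar z)}},
\]
which is analytic for $\Re z<2$. When $\Re z\le1$, we have $|e^zE(z)|\le e\int_0^1|r(u)|\dee u$, and $1/B(2-\bar z)$ is bounded by absolute convergence. So $H$ is bounded on this half-plane, by a constant that may depend on $f$ and $Q$.

On the boundary line $z=1+it$ we have $2-\bar z=z$. There, \eqref{eq:E-right} and Lemma \ref{lem:B} give
\[
|E(z)|\le|B(z)|\big(1+K(2+|t|)^C\big),
\]
so that $H(1+it)\ll1$. By the Phragm\'en--Lindel\"of principle, $H(z)\ll1$ whenever $\Re z\le1$, now with a constant that depends only on $K$.

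Lemma \ref{lem:B} also gives $B(w)\ll1$ when $\Re w\ge1$ and $|w-1|\le3$. Using the bound for $H$ when $\Re z\le1$, and \eqref{eq:E-right} when $\Re z\ge1$, we find that $E(z)\ll1$ for $|z|\le2$. Cauchy's estimates yield the first claim. In particular $F(1/2)\ll1=F(1)$, and Lemma \ref{lem:Theta}(b) yields the second.
\end{proof}

\begin{lemma}\label{lem:monomial}
Fix $k\ge0$, $C\ge1$ and $\eps>0$. Let $c_0,\dots,c_k$ be complex numbers, not all zero, and put $M(z)=\max_j|c_j|z^j$. Let $0<z_*\le1$, and suppose that
\[
\bigg|F(z)-\sum_{j=0}^kc_jz^j\bigg|\le C(z/z_*)^\eps M(z)\qquad(0<z\le z_*).
\]
Then $\Theta(z)\ll1$ for $0<z\le z_*$. Moreover, $\log F(z)-j\log z$ varies by $O(1)$ on every subinterval of $(0,z_*]$ on which $M(z)=|c_j|z^j$. The implied constants depend only on $K,k,C,\eps$.
\end{lemma}

\begin{proof}
Let $z_1=z_*(4C)^{-1/\eps}$. Call $z\in(0,z_1]$ \emph{regular of index $j$} if $M(w)=|c_j|w^j$ for all $w\in[z/9,9z]$. At such a point, $|c_i|z^i\le9^{-|i-j|}M(z)$ for every $i$. The terms with $i\ne j$ thus add up to at most $M(z)/4$, and
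\begin{equation}\label{eq:regular}
\big|F(z)/(c_jz^j)-1\big|\le1/2.
\end{equation}
It follows that $|F(z/2)|\le(k+2)M(z)\ll|F(z)|$. By Lemma \ref{lem:Theta}(b), we have $\Theta(z)\ll1$ at regular points.

As a function of $\log z$, the function $\log M(z)$ is convex and piecewise linear, with at most $k$ corners. Hence every interval $[9^{-2k-1}w,w]$ with $w\le z_1$ contains a regular point. For each $z\le z_*$ there is thus a regular point $z'$ with $z'\le z\ll z'$, and Lemma \ref{lem:Theta}(a) gives $\Theta(z)\le(z/z')\Theta(z')\ll1$.

Finally, suppose that $M(z)=|c_j|z^j$ on $[\alpha,\beta]\subseteq(0,z_*]$. All points $z$ with $9\alpha\le z\le\min\{\beta/9,z_1\}$ are regular of index $j$. By \eqref{eq:regular}, the continuous function $\log F(z)-j\log z$ varies by $O(1)$ over these points. The rest of $[\alpha,\beta]$ has measure $O(1)$ with respect to $\mathrm{d}z/z$, and there we use the bound $|zF'(z)/F(z)|\le\Theta(z)\ll1$.
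\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all A}(a)}

We write $c_j=F^{(j)}(0^+)/j!$ when this limit exists. If $k\ge1$ and $F^{(k)}$ is integrable on $(0,1]$, then Taylor's formula gives
\begin{equation}\label{eq:taylor}
F(z)=\sum_{j<k}c_jz^j+z^k\ell(z),\qquad\ell(z)=\frac1{(k-1)!}\int_0^1(1-\theta)^{k-1}F^{(k)}(\theta z)\dee\theta
\end{equation}
for $0<z\le1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Implied constants depend on $D$ and $K$. Condition \eqref{eq:dini} states that $\int_1^\infty|r(u)|u^D\dee u\le K\nu$, so Lemma \ref{lem:reflection} applies. It also follows that $R,R',\dots,R^{(D)}$ are $O(1)$ on $(0,1]$ and extend continuously to $0$, and that
\[
\int_0^1|R^{(D+1)}(z)|\dee z\le\int_1^\infty|r(u)|u^{D+1}\int_0^1e^{-zu}\dee z\dee u\ll1.
\]
By \eqref{eq:E+R} and Lemma \ref{lem:reflection}, the same statements hold for $F$. Thus \eqref{eq:taylor} holds with $k=D$, and
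\begin{equation}\label{eq:ell}
\ell(z)\ll1,\qquad\int_0^1|\ell'(z)|\dee z\le\int_0^1|F^{(D+1)}(z)|\dee z\ll1.
\end{equation}

Next we bound $F$ from below. Let $0<z\le1$. Since $\Theta(1)\ll1$, and $0\le e^{-zu_n}-e^{-u_n}\le u_n$, we have
\[
\log F(z)=\sum_{n\ge2}\frac{\Lambda_f(n)(e^{-zu_n}-e^{-u_n})}{n\log n}
=\sum_{n>Q}\frac{\Lambda_f(n)e^{-zu_n}}{n\log n}+O(1).
\]
The last sum equals $z\int_1^\infty\Phi(Q^u)e^{-zu}\dee u$. Using \eqref{eq:lower} and the inequality $\log u\le\log(1/z)+zu$, we obtain
\begin{equation}\label{eq:F-lower}
|F(z)|\gg z^D\qquad(0<z\le1).
\end{equation}
In particular, $c_0,\dots,c_D$ are not all zero.

Let $M(z)=\max_{j<D}|c_j|z^j$. If $M$ vanishes identically, put $z_*=0$. Otherwise, let $z_*$ be the largest $z\in(0,1]$ with $M(z)\ge z^D$. For $x=Q^{1/z}$, the numbers $\lambda_j/(\log x)^j$ are proportional to
\[
|c_0|,\ |c_1|z,\ \dots,\ |c_{D-1}|z^{D-1},\ z^D.
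\]
So $[Q_{D+1},Q_D)$ corresponds to $z_*<z\le1$. For $j<D$, the interval $[Q_{j+1},Q_j)$ corresponds to a subinterval of $(0,z_*]$ on which $M(z)=|c_j|z^j$. We claim that $\Theta\ll1$ on $(0,1]$, and that $\log F(z)-j\log z$ varies by $O(1)$ on the interval of index $j$.

For $0<z\le z_*$ we have $z^D\le(z/z_*)M(z)$, because $M(z)/z^{D-1}$ is non-increasing. In this range the claim follows from \eqref{eq:taylor}, \eqref{eq:ell} and Lemma \ref{lem:monomial}.

For $z_*<z\le1$ we have $M(z)\le z^D$. Hence $F(z/2)\ll z^D\ll|F(z)|$ by \eqref{eq:F-lower}, and so $\Theta(z)\ll1$ by Lemma \ref{lem:Theta}(b). On this range the function
\[
\frac{F(z)}{z^D}=\sum_{j<D}c_jz^{j-D}+\ell(z)
\]
has total variation $O(1)$, by \eqref{eq:ell} and the bounds $|c_j|z^{j-D}\le1$. Its modulus is $\gg1$, so its logarithm also has total variation $O(1)$. This proves the claim.

Lemma \ref{lem:Theta}(a) now gives \eqref{eq:mertens}. If $I=[y_1,y_2]\subseteq[Q_{j+1},Q_j)$, then Lemma \ref{lem:Theta}(c) gives
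\[
\Phi(y_2)-\Phi(y_1)=-j\log\frac{\log y_2}{\log y_1}+O(1).
\]
A possible term $n=y_1$ in \eqref{eq:main} is $O(1)$ by \eqref{eq:mertens}. Thus \eqref{eq:main} follows from Mertens' estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all A}(a)]
Implied constants depend on $A$ and $K$. Put $a=A-1$ and $k=\lfloor a\rfloor$. Now \eqref{eq:flat} holds for $\Lambda_f$, so $\Theta\le2K$ on $(0,1]$. By Lemma \ref{lem:Theta}, the function $v\mapsto\log F(e^{-v})$ is $2K$-Lipschitz, and it suffices to approximate it to within $O(1)$ by a profile.

Condition \eqref{eq:A-small} states that $|r(u)|\le K\nu u^{-A}$ for $u\ge1$. So Lemma \ref{lem:reflection} applies with a larger value of $K$. For $j\le k+1$ and $0<z\le1$, we have
\[
R^{(j)}(z)\ll\int_1^\infty u^{k-a}e^{-zu}\dee u\ll z^{a-k-1}.
\]
By \eqref{eq:E+R}, it follows that
\begin{equation}\label{eq:top-derivative}
F^{(k+1)}(z)\ll z^{a-k-1}\qquad(0<z\le1).
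\end{equation}
In particular, $c_j$ exists for $j<a$. Let $M_0(z)=\max_{j<a}|c_j|z^j$. Let $z_*$ be the largest $z\in(0,1]$ with $M_0(z)\ge z^a$, or $z_*=0$ if $M_0$ vanishes identically. Set $v_*=\log(1/z_*)$, and define $\phi(v)=\log F(e^{-v})$ for $0\le v\le v_*$. In this range $W(v)=F(z)/z^a$, where $z=e^{-v}$.

Suppose first that $a\notin\Z$. Then \eqref{eq:top-derivative} gives $F(z)=\sum_{j\le k}c_jz^j+O(z^a)$. For $z>z_*$ we deduce that $F(z)\ll z^a$, which is (P2). For $z\le z_*$ we have $z^a\le(z/z_*)^{a-k}M_0(z)$, so Lemma \ref{lem:monomial} applies if $z_*>0$.

Suppose next that $a=k\in\N$. Then \eqref{eq:taylor} holds, and $z\ell'(z)\ll1$ by \eqref{eq:top-derivative}. For $z>z_*$ we get
\[
z\frac{\mathrm{d}}{\mathrm{d}z}\frac{F(z)}{z^k}=\sum_{j<k}(j-k)c_jz^{j-k}+z\ell'(z)\ll1,
\]
which is (P2). If $z_*>0$, we define $c_k$ to be $\ell(z_*)$ in this case. For $z\le z_*$ we have $z^k\le(z/z_*)M_0(z)$, whence
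\[
F(z)-\sum_{j\le k}c_jz^j=z^k\big(\ell(z)-\ell(z_*)\big)\ll z^k\log(z_*/z)\ll(z/z_*)^{1/2}M_0(z).
\]
So Lemma \ref{lem:monomial} applies again.

If $z_*=0$, we are done in both cases. Otherwise, let $M(z)=\max_{j\le k}|c_j|z^j$, and put
\[
\phi(v)=\phi(v_*)+\log\frac{M(e^{-v})}{M(z_*)}\qquad(v>v_*).
\]
This function satisfies (P1). The interval $(0,z_*]$ is the union of at most $k+1$ intervals on which $M$ is a single monomial. Applying Lemma \ref{lem:monomial} to each of them gives $\log F(e^{-v})=\phi(v)+O(1)$ for $v>v_*$.
\end{proof}

\section{Zeroes}\label{sec:zeroes}

\begin{proof}[Proof of Theorem \ref{thm:zeroes}]
The hypothesis on $S(x)$ states that $|r(u)|\le K\nu e^{-u}$ for $u\ge1$. So \eqref{eq:dini} holds with $D!K$ in place of $K$. By the proof of Theorem \ref{thm:main}, we have $\Theta\ll1$ on $(0,1]$, and \eqref{eq:F-lower} holds. Moreover, \eqref{eq:E+R} and Lemma \ref{lem:reflection} show that $F$ is analytic for $\Re z>-1$, and that $F(z)\ll1$ for $|z|\le3/4$.

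Let $z_1,\dots,z_h$ be the zeroes of $F$ in the disc $|z-1/8|\le1/2$. Since $|F(1/8)|\gg1$, Jensen's formula gives $h\ll1$. The function $G(z)=F(z)/\prod_i(z-z_i)$ is $O(1)$ on the circle $|z-1/8|=5/8$, and hence inside it. It has no zeroes in $|z-1/8|\le1/2$, and $|G(1/8)|\gg1$. By the Borel--Carath\'eodory theorem, $\log(G(z)/G(1/8))\ll1$ for $|z-1/8|\le1/4$.

Lemma \ref{lem:euler} shows that $\Re z_i\le0$, so $\log(z-z_i)=\log\max\{z,|z_i|\}+O(1)$ for $z>0$. Also, $\log F(z)\ll1$ on $[1/8,1]$ by Lemma \ref{lem:Theta}(a). Together, these estimates give
\begin{equation}\label{eq:zero-formula}
\log F(z)=\sum_{i=1}^h\log\max\{z,|z_i|\}+O(1)\qquad(0<z\le1).
\end{equation}
All summands here are at most $0$. Let $0<c_0\le1/8$. If $D+1$ of the zeroes satisfied $|z_i|\le c_0$, then \eqref{eq:F-lower} and \eqref{eq:zero-formula} would give $c_0^D\ll|F(c_0)|\ll c_0^{D+1}$. We fix $c_0=c_0(D,K)$ so small that this is impossible. The zeroes with $|z_i|>c_0$ then contribute $O(1)$ to \eqref{eq:zero-formula}, and the theorem follows from Lemma \ref{lem:Theta}(c).
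\end{proof}

\section{Examples}\label{sec:examples}

All our examples come from one construction. Let $Q\ge3$, and let $g:(0,\infty)\to\C$ be measurable with $|g|\le\kappa$. Define a multiplicative function $f$ by
\begin{equation}\label{eq:construction}
\Lambda_f(n)=-\Lambda(n)\,u_n\int_0^\infty g(w)e^{-wu_n}\dee w\qquad(n\ge2).
\end{equation}
Then $|\Lambda_f|\le\kappa\Lambda$, and
\begin{equation}\label{eq:logL}
\log L(s,f)=\frac1{\log Q}\int_0^\infty g(w)\,\frac{\zeta'}{\zeta}\Big(s+\frac w{\log Q}\Big)\dee w.
\end{equation}
By \cite[Theorems 6.6 and 6.7]{MV}, there is an absolute constant $b\in(0,1/10)$ such that
\begin{equation}\label{eq:zfr}
\zeta(s)\ne0\quad\text{and}\quad\frac{\zeta'}\zeta(s)+\frac1{s-1}\ll\log(|t|+2)\qquad\text{for}\quad\sigma\ge1-\frac{3b}{\log(|t|+2)},
\end{equation}
where $s=\sigma+it$. Formula \eqref{eq:logL} continues $L(s,f)$ to this region, slit along $(-\infty,1]$.

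Suppose that $g$ equals an integer $k\ge0$ on $(T,\infty)$, where $T\le\log Q$. The range $w>T$ contributes $-k\log\zeta(s+T/\log Q)$ to \eqref{eq:logL}. Separating the pole of $\zeta$, we find that
\begin{equation}\label{eq:local}
L(s,f)=\Big(\frac{z+T}{\log Q}\Big)^k\exp\bigg\{-\int_0^T\frac{g(w)}{z+w}\dee w+J(s)\bigg\},
\end{equation}
where $J$ is analytic in the whole disc $|s-1|<3b$ and satisfies $J(s)\ll k+\kappa T/\log Q$ there.

\begin{lemma}\label{lem:LSD}
Let $0\le\eta\le b$. Let $\Gamma$ be a path from $1-\eta+be^{-3\pi i/4}$ to $1-\eta+be^{3\pi i/4}$ in the disc $|s-1|<3b$, slit along $(-\infty,1]$. There is an absolute constant $c>0$ such that
\[
S(x)=\frac1{2\pi i}\int_\Gamma L(s,f)\frac{x^s}s\dee s+O_\kappa\big(xe^{-c\sqrt{\log x}}\,\big)\qquad(x\ge3).
\]
\end{lemma}

\begin{proof}
Let $s$ lie in the region \eqref{eq:zfr}, with $|t|\ge b/2$. In \eqref{eq:logL}, use \eqref{eq:zfr} as long as the argument of $\zeta'/\zeta$ has real part at most $1+1/\log(|t|+2)$, and use the trivial bound by the Dirichlet series beyond that point. This gives $L(s,f)\ll_\kappa(\log(|t|+2))^\kappa$.

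The rest is the usual contour shift of the Landau--Selberg--Delange method \cite[Chapter II.5]{Tenenbaum}. Since $|f|\le\tau_{\lceil\kappa\rceil}$, Perron's formula on the line $\sigma=1+1/\log x$ may be truncated at height $e^{\sqrt{\log x}}$ with an admissible error. Move the parts with $|t|\ge b/\sqrt2$ to the left boundary of \eqref{eq:zfr}, and join them horizontally to the endpoints of $\Gamma$. By the bound for $L(s,f)$, all pieces other than $\Gamma$ contribute $O_\kappa(xe^{-c\sqrt{\log x}})$.
\end{proof}

In the rest of this section $x\ge Q$ and $u=\log x/\log Q$, so that $x^s=xe^{zu}$.

\begin{proof}[Proof of Theorem \ref{thm:all A}(b)]
Put $a=A-1$, $k=\lfloor a\rfloor$ and $w_*=e^{-v_*}$. We may assume that $w_*\le b$, since raising $v_*$ to $\log(1/b)$ only changes the constant in (P2) to $O_{A,K}(1)$. Define $f$ by \eqref{eq:construction}, with $g(w)=-\phi'(\log(1/w))$ for almost all $w\le1$ and $g(w)=k$ for $w>1$.

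For $0<z\le1$, we have
\[
-\int_0^1\frac{g(w)}{z+w}\dee w=-\int_z^1\frac{g(w)}w\dee w+O(1)=\phi(\log(1/z))+O(1).
\]
By \eqref{eq:local} with $T=1$, it follows that $\CN\asymp(\log Q)^{-k}$ and $\log F(z)=\phi(\log(1/z))+O(1)$. As $\Theta\ll1$, Lemma \ref{lem:Theta}(c) gives \eqref{eq:profile}. It remains to prove that
\begin{equation}\label{eq:goal}
S(x)\ll x(\log Q)^{-k-1}u^{-A}.
\end{equation}
The right-hand side is at least $x/(\log x)^A$, so the error term of Lemma \ref{lem:LSD} is negligible.

By (P1), there are $w_1,\dots,w_k\in[0,w_*]$ such that $g(w)=\#\{i:w_i<w\}$ for almost all $w<w_*$. Hence \eqref{eq:local} becomes
\[
L(s,f)=\frac{\Pi(z)G(z)e^{J(s)}}{(\log Q)^k},\qquad\Pi(z)=\prod_{i=1}^k(z+w_i),\qquad
G(z)=\exp\bigg\{\int_{w_*}^1\frac{k-g(w)}{z+w}\dee w\bigg\},
\]
where $G$ is analytic off $(-\infty,-w_*]$. Write
\[
\xi=z+w_*/2,\qquad\varrho=|\xi|+w_*,\qquad v=\log^+(1/\varrho),
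\]
and suppose that $\xi\ne0$ and $|\arg\xi|\le3\pi/4$. Then $v<v_*$ and $|z|\le\varrho$, and $|z+w|\gg\varrho+w$ for $w\ge w_*$. Splitting the integral in $G$ at $w=\min\{\varrho,1\}$, we find that $\log G(z)=\phi(v)+kv+O(1)$. Thus
\begin{equation}\label{eq:G}
\Pi(z)\ll\varrho^k\qquad\text{and}\qquad|G(z)|\asymp|W(v)|\,e^{-(a-k)v}.
\end{equation}

Apply Lemma \ref{lem:LSD} with $\eta=w_*/(2\log Q)$, and deform $\Gamma$ to the two segments $\arg\xi=\pm3\pi/4$, $|\xi|\le b\log Q$. When $w_*=0$, this is justified because $\Pi(z)G(z)\to0$ as $\xi\to0$, by \eqref{eq:G} and (P2). On these segments, $|x^s|\le xe^{-\varrho u/2}$.

If $A\notin\Z$, then $\Pi(z)G(z)\ll\varrho^a$ by \eqref{eq:G} and (P2). Since $\int_0^\infty\varrho^ae^{-\varrho u/2}\dee\varrho\ll u^{-A}$, we obtain \eqref{eq:goal}.

Now let $A\in\Z$, so that $a=k$. For later use we prove a little more. Suppose that $W'\ll\omega$ almost everywhere on $[0,v_*)$, where
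\begin{equation}\label{eq:omega}
0<\omega\le1,\qquad\omega(0)=1,\qquad\omega(v_1)\le\omega(v_2)e^{|v_1-v_2|/2}\quad(v_1,v_2\ge0).
\end{equation}
We show that \eqref{eq:goal} holds with an extra factor $\omega(\log u)$. By (P2), we may always take $\omega=1$. Since $\omega(\log u)\ge u^{-1/2}$, the error term of Lemma \ref{lem:LSD} remains negligible.

For almost all $w\in(w_*,1)$ we have $k-g(w)=W'(v')/W(v')$, where $v'=\log(1/w)$. Since $g$ is bounded,
\[
|W(v)|\,|k-g(w)|\ll|W'(v')|+|W(v)-W(v')|\ll\omega(v)e^{|v-v'|/2}.
\]
Moreover, $|v-v'|\le|\log(\varrho/w)|$. Differentiating $G$ and using \eqref{eq:G}, we get
\[
G'(z)\ll\omega(v)\int_0^\infty\frac{(\varrho/w)^{1/2}+(w/\varrho)^{1/2}}{(\varrho+w)^2}\dee w\ll\frac{\omega(v)}\varrho
\le\omega(\log u)\,\frac{(|\xi|u)^{1/2}+(|\xi|u)^{-1/2}}{|\xi|}.
\]
The last step uses \eqref{eq:omega} and the inequality $\varrho\ge|\xi|$. Let $z_0$ be the point where $\xi=1/u$. Integrating from $z_0$ along a circular arc and then along a ray gives
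\[
G(z)-G(z_0)\ll\omega(\log u)\big((|\xi|u)^{1/2}+(|\xi|u)^{-1/2}\big).
\]
As $\varrho^ke^{-\varrho u/2}\ll u^{-k}e^{-|\xi|u/4}$, the part of the contour integral coming from $G(z)-G(z_0)$ is
\[
\ll x(\log Q)^{-k-1}u^{-k-1}\omega(\log u).
\]
In the part coming from the constant $G(z_0)\ll1+\log u$, the integrand is analytic in the whole disc $|s-1|<3b$. Moving the path to the vertical segment between its endpoints bounds this part by $O((1+\log u)x^{1-b/2})$, which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Use the preceding construction with $Q=3$, $A=D+1$, $v_*=\infty$ and
\[
W(v)=1+\int_0^v\omega(y)\dee y,\qquad\phi(v)=\log W(v)-Dv.
\]
Then $0\le g\le D$, so $f$ is real and satisfies \eqref{eq:ramanujan}. Since \eqref{eq:omega} holds, so does the stated bound for $S(x)$. By \eqref{eq:profile},
\[
\sum_{p\le x}\frac{f(p)+D}p=\log W(\log u)+O_D(1).
\]
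The right-hand side tends to infinity and is $o(\log\log x)$, which proves the claim for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Let $\delta=1/U$. We shall choose a small absolute constant $\eps>0$, then a large $T$, and finally a large $Q$. Put $M=\eps T^{1/4}$, and define $f$ by \eqref{eq:construction} with
\[
g(w)=\begin{cases}0&\text{if }w\le\delta,\\ \frac34+iM(w-\delta)^{3/4}&\text{if }\delta<w\le\delta+T,\\ 1&\text{if }w>\delta+T.\end{cases}
\]
Then
\[
\Re\Lambda_f(n)=-\Lambda(n)\big(\tfrac34e^{-\delta u_n}+\tfrac14e^{-(\delta+T)u_n}\big)\ge-\Lambda(n).
\]
In particular, $\Re f(p)+3/4\ll\delta u_p+e^{-u_p}$, which gives the estimate for the prime sums. It remains to verify \eqref{eq:old-small}.

Let $\xi=z+\delta$. If $Q$ is large in terms of $T$, then \eqref{eq:local}, with $\delta+T$ in place of $T$, gives
\[
L(s,f)=\frac{\xi^{3/4}(\xi+T)^{1/4}}{\log Q}\,e^{-iMI(\xi)+J(s)},\qquad I(\xi)=\int_0^T\frac{w^{3/4}}{\xi+w}\dee w,
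\]
where $J(s)\ll1$. Since $\int_0^\infty w^{-1/4}(\xi+w)^{-1}\dee w=\pi\sqrt2\,\xi^{-1/4}$, we have
\[
I(\xi)=\frac43T^{3/4}-\pi\sqrt2\,\xi^{3/4}+\xi\int_T^\infty\frac{w^{-1/4}}{\xi+w}\dee w.
\]
The last term is analytic and $O(|\xi|T^{-1/4})$ for $|\xi|\le T/2$. So, for $0<|\xi|\le T/2$, the function $L(s,f)$ continues analytically to all values of $\theta=\arg\xi$, and
\begin{equation}\label{eq:phase}
\big|e^{-iMI(\xi)}\big|=\exp\big\{-\pi\sqrt2\,M|\xi|^{3/4}\sin(3\theta/4)+O(\eps|\xi|)\big\}.
\end{equation}

Apply Lemma \ref{lem:LSD} with $\eta=\delta/\log Q$, and deform $\Gamma$ to the segments $\theta=\pm3\pi/4$, $|\xi|\le b\log Q$. Then rotate the inner part of the lower segment past the negative real axis. That is, replace the segment $\theta=-3\pi/4$, $|\xi|\le T/2$ by the arc $|\xi|=T/2$, $-7\pi/5\le\theta\le-3\pi/4$, followed by the segment $\theta=-7\pi/5$, $|\xi|\le T/2$. Both steps are justified by Cauchy's theorem, as the integrand tends to $0$ at $\xi=0$. On the whole new contour $\cos\theta\le-3/10$, and so
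\[
|x^s|\le xe^{-\delta u}e^{-3|\xi|/10}.
\]

On the parts with $|\xi|\ge T/2$, we have $MI(\xi)\ll MT^{3/4}\ll\eps|\xi|$. We fix $\eps$ so small that this quantity and the error term in \eqref{eq:phase} are at most $|\xi|/20$ in absolute value. These parts then contribute $O(x(\log Q)^{-2}e^{-\delta u}e^{-T/10})$.

On the two inner segments, $\sin(3\theta/4)$ equals $\sin(9\pi/16)$ or $\sin(\pi/20)$, and both numbers are positive. By \eqref{eq:phase}, these segments contribute
\[
\ll\frac{xe^{-\delta u}}{(\log Q)^2}\,T^{1/4}\int_0^\infty y^{3/4}e^{-My^{3/4}/2}\dee y
\ll\frac{xe^{-\delta u}}{(\log Q)^2}\,T^{1/4}M^{-7/3}\ll\frac{xe^{-\delta u}}{(\log Q)^2}\,T^{-1/3}.
\]
Altogether,
\[
|S(x)|\le O\Big(\frac{xe^{-\delta u}}{T^{1/3}(\log Q)^2}\Big)+O_T\big(xe^{-c\sqrt{\log x}}\,\big)\qquad(x\ge Q),
\]
where the first implied constant is absolute. If $T$ is large in terms of $A$ and $U$, the first term is at most $\frac12x(\log Q)^{-2}u^{-A}$ for all $u\ge1$. If $Q$ is large in terms of $T$ and $A$, the second term is at most $\frac12x/(\log x)^A$. This proves \eqref{eq:old-small} with $D=1$.
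\end{proof}

\end{document}
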